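\documentclass{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\wh}{\widehat h}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Tr}{Tr}

\title{Burnside type results via Newton's identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20; 20N20; 20C15}

\begin{document}

\begin{abstract}
Burciu and Palcoux extended Burnside's theorem on zeros of characters to
commutative fusion rings with $h$-integral dual, and to a class of rational
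hypergroups. In this paper, we prove their theorem in full generality in one
page and without Galois theory. The coefficients of the unit in the powers of
$aa^*$ are, up to a common factor, power sums, so Newton's identities apply.
The same argument covers all weakly-integral fusion categories, whether or not
the Grothendieck ring is commutative. We also give short proofs of their
Cauchy-type theorem for modular categories and of their vanishing theorem for
nilpotent hypergroups, the latter without the dualizability assumption.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Burnside \cite{Bu04} proved that an irreducible character of a finite group
has a zero as soon as its degree exceeds one. Gelaki, Naidu and Nikshych
\cite[Theorem 6.1]{GNN} obtained an analogue for the $S$-matrix of a
weakly-integral modular category, and Burciu \cite{Bur23} treated
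weakly-integral fusion categories with commutative Grothendieck ring. The main
theorem of Burciu and Palcoux \cite{BP} contains these results and involves
only a ring with a basis. Our goal is to give a simpler proof of that theorem.
We follow the terminology of \cite{BP}, but use none of its results.

\begin{definition}\label{def:hyp}
Let $H$ be a finite-dimensional complex $*$-algebra, and let $\B$ be a basis
which contains $1$ and is stable under $*$. Write $\tau(x)$ for the
coefficient of $1$ in $x\in H$. The pair $(H,\B)$ is a \emph{hypergroup} if
there are numbers $h_a>0$ such that
\begin{equation}\label{eq:axiom}
\tau(ab^*)=\delta_{a,b}/h_a \qquad (a,b\in\B).
\end{equation}
\end{definition}

Write $ab=\sum_{c\in\B}N_{ab}^c\,c$. The hypergroup is \emph{abelian} if $H$
is commutative, \emph{rational} if all $N_{ab}^c$ are rational, and \emph{ARN}
if it is abelian and all $N_{ab}^c$ are real and non-negative. It is a
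\emph{fusion ring} if all $N_{ab}^c$ are non-negative integers and all $h_a$
equal $1$. For real structure constants, the $*$-algebra condition reads
$N_{ab}^c=N_{b^*a^*}^{c^*}$, which is a standing assumption of \cite{BP}.

\subsection{The dual hypergroup}
Let $(H,\B)$ be abelian. Its \emph{characters}, that is, the algebra morphisms
$\mu_1,\dots,\mu_m\colon H\to\mathbb C$, form a basis of the dual space $H^*$
(see \S\ref{sec:hyp}). We call $(H,\B,\mu_1)$ \emph{normalizable} if
$d_b:=\mu_1(b)$ is nonzero for every $b\in\B$. For fusion rings and
ARN-hypergroups we always take for $\mu_1$ the Frobenius--Perron character
$\FPdim$, which is positive on $\B$.

Regard a linear form on $H$ as a function on the set $\{b/d_b\}_{b\in\B}$. The
\emph{dual} of $(H,\B,\mu_1)$ is the space $H^*$ with the basis $(\mu_j)$, the
pointwise product $\star$ of these functions, and their pointwise complex
conjugation $\#$. In particular,
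\begin{equation}\label{eq:dual}
(\mu_j\star\mu_j^\#)(b/d_b)=|\mu_j(b/d_b)|^2 \qquad (b\in\B).
\end{equation}
The \emph{order} $\wh_j$ of $\mu_j$ is the inverse of the coefficient of
$\mu_1$ in $\mu_j\star\mu_j^\#$. The dual is \emph{$h$-integral} if every
$\wh_j$ is an integer. For the character ring of a finite group, the $\wh_j$
are the sizes of the conjugacy classes.

\subsection{Main results}
Here is the theorem of Burciu and Palcoux, first for fusion rings and then in
its general form.

\begin{theorem}[{\cite[Theorem 1.2]{BP}}]\label{thm:fusion}
In a commutative fusion ring $(H,\B)$ whose dual is $h$-integral, every
$a\in\B$ with $\FPdim(a)>1$ is a zero of some character.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.17]{BP}}]\label{thm:main}
Suppose that the hypergroup $(H,\B,\mu_1)$ is abelian, rational and
normalizable, and that its dual is $h$-integral. If $a\in\B$ satisfies
$h_a|d_a|^2>1$, and $h_a|\mu_j(a)|^2$ is an algebraic integer for every $j$,
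then $\mu_j(a)=0$ for some $j$.
\end{theorem}

The earlier proofs known to us play the AM--GM inequality against the
integrality of a product of character values, and they use Galois theory to
show that this product is rational. In \cite[\S\S3--4]{BP}, one constructs a
Galois action on the characters, determines its effect on the formal
codegrees, deduces that it preserves the orders $\wh_j$, and then selects a
stable set of characters over which to multiply. The recent relative version
\cite[Theorem A.1]{Bur26} also works with Galois orbits. For groups, the
shortest form of the argument takes the product over all elements at once, as
in Serre's proof of Zhmud's theorem on $S$-characters
\cite[Th\'eor\`eme 4.2]{Ser}. There too, rationality comes from writing the
product as a product of norms.

We keep Burnside's comparison of means, in this last form, and remove the
Galois theory. Put $y=h_aaa^*$, and list each $\mu_j(y)$ exactly $\wh_j$
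times. The average of the $k$-th powers of this list is $\tau(y^k)$, which is
rational because the structure constants are. By Newton's identities the
product of the list is rational too. No number field, group action or
partition of the characters is needed. The complete proof consists of Lemmas
\ref{lem:trace} and \ref{lem:newton} and the paragraph that combines them.

We also prove three complements, none of which is used for the theorems above.
An element $b\in\B$ is \emph{grouplike} if $h_bbb^*=1$, and a character $\mu$
is \emph{grouplike} if $|\mu(b)|=|d_b|$ for all $b\in\B$. The corresponding
rows and columns of the character table have no zero. The hypergroup is
\emph{Burnside} if every non-grouplike $b\in\B$ is a zero of some character,
and \emph{dual-Burnside} if every non-grouplike character has a zero in $\B$.
The adjoint sub-hypergroup $\B_{\ad}$ and nilpotency are recalled in
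\S\ref{sec:nil}.

\begin{theorem}\label{thm:nil}
Let $(H,\B)$ be an ARN-hypergroup.
\begin{enumerate}
\item It is dual-Burnside if and only if
\[
\Big(\prod_{b\in\B}\frac b{d_b}\Big)^2
=\frac{\sum_{b\in\B_{\ad}}h_bd_b\,b}{\sum_{b\in\B_{\ad}}h_bd_b^2}.
\]
\item If it is nilpotent, then it is Burnside and dual-Burnside.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.11]{BP}. Part (2) is \cite[Theorem 1.15]{BP}
without the assumption that the dual is ARN. For nilpotent fusion categories,
it is suggested in \cite[\S9]{BP} that this assumption can be dropped.

\begin{theorem}\label{thm:noncomm}
In a weakly-integral fusion category, the fusion matrix of every
non-invertible simple object is singular. The Grothendieck ring need not be
commutative.
\end{theorem}

\begin{theorem}\label{thm:modular}
Let $\cC$ be a weakly-integral modular category, with simple objects of
Frobenius--Perron dimensions $d_1,\dots,d_m$ and group of invertible objects
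$G(\cC)$. Then its Grothendieck ring is Burnside and dual-Burnside, and
\[
\FPdim(\cC)\ \text{ divides }\ |G(\cC)|\,d_1^2\cdots d_m^2 .
\]
\end{theorem}

Thus a prime dividing $\FPdim(\cC)$ divides $|G(\cC)|$ or some $d_i^2$. This
is the Cauchy-type statement of \cite[Theorem 1.19]{BP}, on which the
splitting theorem \cite[Theorem 1.21]{BP} rests.

The paper is organized as follows. In \S\ref{sec:hyp} we express $\tau$ in
terms of the orders $\wh_j$, and in \S\ref{sec:burnside} we prove Theorems
\ref{thm:fusion} and \ref{thm:main}. Theorem \ref{thm:nil} is proved in
\S\ref{sec:nil}, and Theorems \ref{thm:noncomm} and \ref{thm:modular} in
\S\ref{sec:cat}. Two examples are given in \S\ref{sec:ex}. All categories are
over $\mathbb C$.

\section{Abelian normalizable hypergroups}\label{sec:hyp}

This section is standard, and is included to make the proof self-contained.
Let $(H,\B,\mu_1)$ be an abelian normalizable hypergroup. By \eqref{eq:axiom},
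$\langle x,z\rangle:=\tau(xz^*)$ is an inner product on $H$, for which
multiplication by $x^*$ is adjoint to multiplication by $x$. The
multiplication operators are therefore commuting normal operators.
Diagonalizing them simultaneously shows that $H\simeq\mathbb C^m$, so that the
characters form a basis of $H^*$, and that $\mu_j(x^*)=\overline{\mu_j(x)}$.

\begin{lemma}\label{lem:trace}
The orders $\wh_j$ are well defined and positive. With $n:=\sum_j\wh_j$, we
have
\begin{equation}\label{eq:trace}
\sum_{j=1}^m\wh_j\,\mu_j=n\tau .
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\sum_jw_j\mu_j$, and put $n_j:=\sum_bh_b|\mu_j(b)|^2>0$. By
\eqref{eq:axiom}, every $x\in H$ equals $\sum_bh_b\tau(xb^*)\,b$. Applying a
linear form $f$ and expanding $\tau$, we get
\begin{equation}\label{eq:expand}
f=\sum_{j=1}^m w_j\Big(\sum_{b\in\B}h_bf(b)\overline{\mu_j(b)}\Big)\mu_j .
\end{equation}
For $f=\mu_j$, the coefficient of $\mu_j$ gives $w_jn_j=1$. For
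$f=\mu_j\star\mu_j^\#$, we have $f(b)\overline{d_b}=|\mu_j(b)|^2$ by
\eqref{eq:dual}, so the coefficient of $\mu_1$ is $w_1n_j$. Hence
$\wh_j=n_1w_j>0$ and $\sum_j\wh_j\mu_j=n_1\tau$. Evaluation at $1$ gives
$n=n_1$.
\end{proof}

For table algebras, the left side of \eqref{eq:trace} is known as the standard
character when the $\wh_j$ are integers, see \cite{RB}.

\section{Burnside's vanishing property}\label{sec:burnside}

\begin{lemma}\label{lem:newton}
Let $t_1,\dots,t_n$ be non-negative real algebraic integers with sum $n$, not
all equal to $1$. If the power sums $p_k=t_1^k+\dots+t_n^k$ are rational for
all $k\geq1$, then some $t_i$ is zero.
\end{lemma}

\begin{proof}
Let $e_0=1,e_1,\dots,e_n$ be the elementary symmetric functions of the $t_i$.
Newton's identities
\[
k\,e_k=\sum_{r=1}^k(-1)^{r-1}e_{k-r}\,p_r \qquad (1\leq k\leq n)
\]
show by induction that $e_n=t_1\cdots t_n$ is rational. It is also an
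algebraic integer, so it is an integer. The $t_i$ have mean $1$ and are not
all equal, so $0\leq e_n<1$ by the AM--GM inequality. Hence $e_n=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Put $y=h_aaa^*$. Each $\mu_j(y)=h_a|\mu_j(a)|^2$ is a non-negative algebraic
integer. Let $t_1,\dots,t_n$ be the list in which $\mu_j(y)$ is written
$\wh_j$ times, starting with $t_1=\mu_1(y)>1$. By \eqref{eq:trace},
\[
t_1^k+\dots+t_n^k=n\,\tau(y^k) \qquad (k\geq1).
\]
The right side is rational, since the structure constants and
$h_a=1/N_{aa^*}^1$ are. For $k=1$ it equals $n$, by \eqref{eq:axiom}. By Lemma
\ref{lem:newton}, some $\mu_j(y)$ is zero, and so is $\mu_j(a)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fusion}}]
Here $h_a=1$ and $d_a>1$. Each $|\mu_j(a)|^2$ is an algebraic integer, being
an eigenvalue of the integer matrix of multiplication by $aa^*$. So Theorem
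\ref{thm:main} applies.
\end{proof}

\begin{remark}
The argument of \cite{BP} also estimates the total order
$z:=\sum_{\mu_j(a)=0}\wh_j$ of the characters vanishing at $a$. Ours gives the
same estimate whenever $t_1=h_a|d_a|^2$ is rational, as it is in a
weakly-integral fusion category. Delete $t_1$ and the $z$ zeros from the list.
The remaining $n-1-z$ numbers still have rational power sums, so their product
is a positive integer. By AM--GM their sum $n-t_1$ is at least $n-1-z$, that
is, $z\geq h_a|d_a|^2-1$.
\end{remark}

\section{The adjoint sub-hypergroup and nilpotent hypergroups}\label{sec:nil}

Let $(H,\B)$ be an ARN-hypergroup. We replace each $b$ by $b/d_b$, and hence
$h_b$ by $h_bd_b^2$, which does not affect Theorem \ref{thm:nil}. Then every
product $ab$ is a convex combination of elements of $\B$. Those occurring with
positive coefficient are its \emph{constituents}. Every character satisfies
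$|\mu(b)|\leq1$ on $\B$, since $\mu(b)$ is an eigenvalue of a stochastic
matrix.

A \emph{sub-hypergroup} is a $*$-stable subset $\cS\subseteq\B$ which contains
$1$ and spans a subalgebra. Put
\[
\lambda_{\cS}:=\frac{\sum_{s\in\cS}h_s\,s}{\sum_{s\in\cS}h_s},
\]
and let $\cS_{\ad}$ be the smallest sub-hypergroup containing the constituents
of $ss^*$ for all $s\in\cS$. As in \cite{GN}, set $\B^{(0)}=\B$ and
$\B^{(k+1)}=(\B^{(k)})_{\ad}$. The hypergroup is \emph{nilpotent} if
$\B^{(k)}=\{1\}$ for large $k$.

Item (3) below imitates a familiar fact about groups: the character of a
representation vanishes at $g$ if $g$ is conjugate to $gz$, where $z$ acts as
a scalar other than $1$. For the vanishing theorem in nilpotent groups, see
\cite[Theorem B]{INW}.

\begin{lemma}\label{lem:arn}
Let $\mu$ be a character and $\cS$ a sub-hypergroup.
\begin{enumerate}
\item If $\mu=1$ on $\cS$ then $\mu(\lambda_{\cS})=1$. Otherwise
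$\mu(\lambda_{\cS})=0$.
\item We have $\mu=1$ on $\cS_{\ad}$ if and only if $|\mu|=1$ on $\cS$.
\item Let $a\in\B$. If $aa^*$ has a constituent $s$ with $|\mu(s)|=1$ and
$\mu(s)\neq1$, then $\mu(a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{eq:expand} in the hypergroup spanned by $\cS$, with $f$ the
restriction of $\mu$. The coefficient of $\mu_1$ on the right is
$\mu(\lambda_{\cS})$, and $f$ is itself a character.

(2) By convexity, $\mu(ab)=1$ if and only if $\mu=1$ on all constituents of
$ab$. Hence $\{b\in\B:\mu(b)=1\}$ is a sub-hypergroup, and it contains the
constituents of $ss^*$ exactly when $|\mu(s)|^2=1$.

(3) The number $\tau(sbc^*)$ is real, so it equals $\tau(s^*cb^*)$. This means
that $h_bN_{sb}^c=h_cN_{s^*c}^b$, and therefore $\sum_bh_bN_{sb}^c=h_c$. We
also have $\sum_cN_{sb}^c=1$ and $\sum_cN_{sb}^c\mu(c)=\mu(s)\mu(b)$.
Expanding the square, we obtain
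\[
\sum_{b,c}h_bN_{sb}^c\,\big|\mu(c)-\mu(s)\mu(b)\big|^2
=\sum_ch_c|\mu(c)|^2-|\mu(s)|^2\sum_bh_b|\mu(b)|^2=0 .
\]
So every term on the left vanishes. Since $N_{sa}^a=(h_a/h_s)N_{aa^*}^s>0$,
the term $b=c=a$ gives $\mu(a)=\mu(s)\mu(a)$, whence $\mu(a)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:nil}}]
(1) The identity reads $P^2=\lambda_{\B_{\ad}}$, where $P=\prod_{b\in\B}b$,
and it can be tested on characters. Since $P^*=P$, we have
$\mu(P^2)=\prod_b|\mu(b)|^2$. By Lemma \ref{lem:arn}(1) and (2),
$\mu(\lambda_{\B_{\ad}})$ is $1$ if $\mu$ is grouplike and $0$ otherwise. So a
grouplike $\mu$ always takes the same value on both sides, and any other $\mu$
does so exactly when it has a zero in $\B$.

(2) Let $\mu$ be a non-grouplike character. Take the largest $k$ such that
$\B^{(k)}$ contains an element $a$ with $|\mu(a)|\neq1$. As $\mu(aa^*)\neq1$,
some constituent $s$ of $aa^*$ has $\mu(s)\neq1$. Moreover $|\mu(s)|=1$,
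because $s\in\B^{(k+1)}$. Lemma \ref{lem:arn}(3) gives $\mu(a)=0$.

Now let $a\in\B$ be non-grouplike. Take the largest $k$ such that $\B^{(k)}$
contains all constituents of $aa^*$, and choose a constituent $s$ outside
$\cT:=\B^{(k+1)}$. Then $s$ occurs in $s\lambda_{\cT}$ but not in
$\lambda_{\cT}$, so some character satisfies
$(\mu(s)-1)\,\mu(\lambda_{\cT})\neq0$. The three items of Lemma \ref{lem:arn}
give in turn $\mu=1$ on $\cT$, then $|\mu(s)|=1$, and finally $\mu(a)=0$.
\end{proof}

\section{Applications to fusion categories}\label{sec:cat}

Let $\cC$ be a \emph{weakly-integral} fusion category, meaning that
$D:=\FPdim(\cC)$ is an integer. Let $X_1=\mathbf 1,\dots,X_m$ be its simple
objects, $x_i$ their classes, and $d_i=\FPdim(X_i)$. We use the spherical
structure for which $\dim X_i=d_i$ \cite[Propositions 8.23 and 8.24]{ENO}.
Every subobject of $X_i\otimes X_i^*$ has integer dimension, and in particular
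$d_i^2\in\mathbb Z$ \cite[Proposition 8.27]{ENO}.

\subsection{Noncommutative Grothendieck rings}
For any fusion ring $(H,\B)$, the algebra $H$ is semisimple and
$\tau=\sum_E\Tr_E/f_E$. Here $E$ runs over the simple $H$-modules, and the
positive numbers $f_E$ are the \emph{formal codegrees}, see
\cite[\S2.3]{Ost}.

\begin{proposition}\label{prop:noncomm}
If the formal codegrees of a fusion ring $(H,\B)$ are rational, then for every
$a\in\B$ with $\FPdim(a)>1$ the matrix $L_a$ of left multiplication by $a$ is
singular.
\end{proposition}

\begin{proof}
Choose an integer $n>0$ such that all $n/f_E$ are integers, and put
$V=\bigoplus_EE^{\oplus n/f_E}$. Then $\Tr_V=n\tau$ and $\dim V=n$. The
eigenvalues $t_1,\dots,t_n$ of $y=aa^*$ on $V$ have power sums
$n\tau(y^k)\in\mathbb Z$, and their sum is $n$. Both $V$ and $H$ contain every
simple module, so up to multiplicity the $t_i$ are the eigenvalues of the
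integer matrix $L_y=L_aL_a^{T}$. They are thus non-negative algebraic
integers, and $\FPdim(a)^2>1$ is among them. Lemma \ref{lem:newton} gives
$\det(L_a)^2=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:noncomm}}]
Let $I$ be the right adjoint of the forgetful functor from the Drinfeld center
to $\cC$. By \cite[Theorem 2.13]{Ost}, each $D/f_E$ is the dimension of a
simple summand of $I(\mathbf 1)$. The image of $I(\mathbf 1)$ in $\cC$ is
$\bigoplus_iX_i\otimes X_i^*$ \cite[Proposition 5.4]{ENO}, so these dimensions
are integers. Hence the $f_E$ are rational, and Proposition
\ref{prop:noncomm} applies.
\end{proof}

\subsection{Modular categories}
Assume that $\cC$ is modular, a property which does not depend on the
spherical structure \cite[Proposition 8.20.12]{EGNO}. We need the following
facts from \cite[\S\S8.13--8.14]{EGNO}. The $S$-matrix $(s_{ij})$ is
symmetric, the characters of the Grothendieck ring are given by
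$\mu_j(x_i)=s_{ij}/d_j$, and $\sum_js_{ij}d_j=D\delta_{i,1}$. Consequently,
\begin{equation}\label{eq:modular}
d_j\,\mu_j(x_i)=d_i\,\mu_i(x_j)
\qquad\text{and}\qquad
\sum_{j=1}^m d_j^2\mu_j=D\tau .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:modular}}]
Since $\wh_1=1=d_1^2$, comparing \eqref{eq:modular} with \eqref{eq:trace}
gives $\wh_j=d_j^2\in\mathbb Z$. So the Grothendieck ring is Burnside, by
Theorem \ref{thm:fusion}. If $X_j$ is not invertible, then some $\mu_i(x_j)$
is zero, and so is $\mu_j(x_i)$. If $X_j$ is invertible, then
$|\mu_i(x_j)|=1=d_j$, so $|\mu_j(x_i)|=d_i$ for all $i$ and $\mu_j$ is
grouplike. The ring is therefore dual-Burnside. Finally, put $Q=x_1\cdots x_m$
and evaluate the second identity of \eqref{eq:modular} at $QQ^*$. Only the
invertible $X_j$ contribute, and we get
\[
|G(\cC)|\,d_1^2\cdots d_m^2=D\,\tau(QQ^*)\in D\,\mathbb Z. \qedhere
\]
\end{proof}

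\section{Examples}\label{sec:ex}

\subsection{The Ising ring}
Let $\B=\{1,g,a\}$, with $g^2=1$, $ga=ag=a$ and $a^2=1+g$. The three
characters take the values $\sqrt2,-\sqrt2,0$ at $a$, and their orders are
$1,1,2$. The list in the proof of Theorem \ref{thm:main} is $2,2,0,0$, with
power sums $2^{k+1}=4\tau(a^{2k})$.

The proof in \cite{BP} multiplies over the characters other than $\mu_1$ which
do not vanish at $a$, and treats this set as Galois stable. Here the set is
$\{\mu_2\}$, and $\mu_2$ is conjugate to $\mu_1$, so that step needs a small
adjustment. The question does not arise in \S\ref{sec:burnside}.

\subsection{The Fibonacci ring}
Let $\B=\{1,a\}$, with $a^2=1+a$, and put $\varphi=(1+\sqrt5)/2$. The two
characters take the nonzero values $\varphi$ and $-\varphi^{-1}$ at $a$,
although $\FPdim(a)>1$ and every $\tau(a^{2k})$ is an integer. Their orders
are $1$ and $\varphi^2$, so the list $t_1,\dots,t_n$ cannot be formed. Forming
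that list is the only use of $h$-integrality in the proof, and this example
shows that the hypothesis cannot be omitted.

\begin{thebibliography}{EGNO15}

\bibitem[Bur23]{Bur23}
S.~Burciu, \emph{On the Galois symmetries for the character table of an
integral fusion category}, J. Algebra Appl. \textbf{22} (2023), no.~1;
arXiv:2005.13944.

\bibitem[Bur26]{Bur26}
S.~Burciu, \emph{An It\^o--Michler type theorem and the prime class graph of
weakly integral braided fusion categories}, arXiv:2611.04942.

\bibitem[BP23]{BP}
S.~Burciu and S.~Palcoux, \emph{Burnside type results for fusion categories},
arXiv:2302.07604.

\bibitem[Bu04]{Bu04}
W.~Burnside, \emph{On an arithmetical theorem connected with roots of unity,
and its application to group-characteristics}, Proc. London Math. Soc. (2)
\textbf{1} (1904), 112--116.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories},
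Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[ENO05]{ENO}
P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of
Math. (2) \textbf{162} (2005), 581--642.

\bibitem[GNN09]{GNN}
S.~Gelaki, D.~Naidu and D.~Nikshych, \emph{Centers of graded fusion
categories}, Algebra Number Theory \textbf{3} (2009), 959--990.

\bibitem[GN08]{GN}
S.~Gelaki and D.~Nikshych, \emph{Nilpotent fusion categories}, Adv. Math.
\textbf{217} (2008), 1053--1071.

\bibitem[INW99]{INW}
I.~M.~Isaacs, G.~Navarro and T.~R.~Wolf, \emph{Finite group elements where no
irreducible character vanishes}, J. Algebra \textbf{222} (1999), 413--423.

\bibitem[Ost15]{Ost}
V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J.
\textbf{15} (2015), 373--396.

\bibitem[RB10]{RB}
A.~Rahnamai Barghi and J.~Bagherian, \emph{Standard character condition for
table algebras}, Electron. J. Combin. \textbf{17} (2010), R113.

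\bibitem[Ser23]{Ser}
J.-P.~Serre, \emph{Z\'eros de caract\`eres}, arXiv:2312.17551.

\end{thebibliography}

\end{document}
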